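\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qed}{~~\hbox{\rule{4pt}{8pt}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\La}{\langle\!\langle}
\newcommand{\Ra}{\rangle\!\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\vspace{2mm}\noindent{\bf Step~#1.}}
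\allowdisplaybreaks

\begin{document}
\title{Ballisticity and linear response for non-symmetric random walks on disordered nilpotent covering graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishiwata, Kawabi and Namba determined the behavior, up to times of order $\ve^{-2}$, of periodic random walks with an asymmetry of size $\ve$ on nilpotent covering graphs. We allow the graph to be disordered and follow the walk beyond this time scale. The unperturbed walk moves among independent conductances, some of which vanish; the main example is the simple random walk on a supercritical percolation cluster. The perturbation is an arbitrary bounded local function of the environment. It need not be reversible, preserve a known measure, or satisfy a ballisticity condition. We prove that the displacement at large times $n$ is $\ve n\rho+o(\ve n)$, where $\rho$ is the pairing of the perturbation with the harmonic realization of the cluster. If $\rho\neq0$, then for every small fixed $\ve$ the walk has a deterministic non-zero velocity, and backtracking is exponentially unlikely. The main tool is a bound on the growth of positive harmonic functions of a non-reversible walk across the traps of the cluster.

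\vspace{3mm}
\noindent
{\bf AMS Classification (2020):} 60K37, 60K35, 60J10, 22E25
\end{abstract}

\section{Introduction}

In the discrete geometric analysis of Kotani and Sunada \cite{KS00, KS06}, the long time behavior of a random walk on a covering graph is read off from a harmonic realization of the graph. Ishiwata, Kawabi and Kotani \cite{IKK} applied this idea to non-symmetric walks on crystal lattices, and Ishiwata, Kawabi and Namba \cite{IKN1, IKN2} to nilpotent covering graphs. The scheme of \cite{IKN2} joins a symmetric transition probability $p_0$ to a non-symmetric one by a family $(p_\ve)$ and observes the $p_\ve$-walk for $\ve^{-2}$ steps. The limit is a Brownian motion on a nilpotent Lie group with a constant drift, the asymptotic direction. The authors proposed using this scheme to study long time asymptotics on more general graphs.

In their periodic setting, the drift found at time $\ve^{-2}$ persists forever, because the whole family has the same invariant measure on a finite quotient graph. (For the fluctuations of walks with i.i.d.\ increments and a fixed drift, see B\'enard--Breuillard \cite{BB}.) The situation changes when the graph is periodic only in law. A drift can still be identified at time $\ve^{-2}$ by Girsanov's formula, as observed by Lebowitz and Rost \cite{LR}. At later times, however, the perturbed and unperturbed laws become singular, the walk meets arbitrarily deep traps, and no invariant measure is available. The basic question of linear response is whether the drift seen at time $\ve^{-2}$ is nevertheless the true velocity to first order.

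The answers known to us concern two special situations. In the first, the perturbation is a constant field, so that the perturbed walk is still reversible. For uniformly elliptic media, see Gantert--Mathieu--Piatnitski \cite{GMP}, Gantert--Guo--Nagel \cite{GGN}, Mathieu--Piatnitski \cite{MP} and the recent quantitative work of Bou-Rabee--Xu \cite{BX}. Gantert--Meiners--M\"uller \cite{GMM} treated percolation on a ladder. Positivity of the speed in a weak constant field on percolation clusters of $\mathbb{Z}^d$ is due to Berger--Gantert--Peres \cite{BGP} and Sznitman \cite{Sz03}. In the second situation, the perturbation is not reversible, but the unperturbed walk needs no corrector: it is homogeneous in Sabot \cite{Sabot}, and balanced in Guo \cite{Guo}.

Our purpose is to answer the question for {\it all} local perturbations of a reversible walk in a strongly disordered medium, including every supercritical percolation cluster of a Cayley graph of a torsion free nilpotent group. To our knowledge, the results are new even on $\mathbb{Z}^2$ with uniformly elliptic conductances. For such non-reversible walks, transience in a direction and the existence of a velocity are part of the problem, and we prove both. We do not address the fluctuations around the velocity for fixed $\ve$.

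The paper is arranged as follows. Section 2 contains the setting and the main results (Theorems \ref{response} and \ref{ballistic}). Section 3 prepares the geometry of the cluster and its harmonic 1-forms. The proofs occupy Section 4. The main obstacle is that effective resistances no longer control traps, while the bound given by ellipticity is too large to be paid for by the rarity of traps. In Section 4.1 we overcome this by cutting the {\it range} of a positive harmonic function into intervals, and restoring reversibility on the preimage of one interval at a time (Proposition \ref{growth}). In Section 4.2 we combine this with a resampling argument, whose idea goes back to Kalikow \cite{Kalikow} and was used on percolation clusters by Fribergh \cite{Fribergh}. The outcome is that the walk spends little time in rare environments, uniformly in time (Proposition \ref{density}). Sections 4.3 and 4.4 deduce the two theorems, without regeneration times. Examples are given in Section 5.

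The letters $C$ and $c$ stand for positive constants whose values may vary. They may depend on the model and on functions or exponents fixed in the statement at hand, but not on $\ve$, on time or on spatial scales, unless this is indicated.

\section{Framework and Results}

Let $\Gamma$ be a finitely generated, torsion free nilpotent group which is not cyclic. Let $X=(V,E)$ be a connected graph on which $\Gamma$ acts freely with finite quotient $X_0=(V_0,E_0)$, and let $\mathcal{F}\subset V$ be a fundamental domain. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and inverse $\ol e$. We put $E_x=\{e\,|\,o(e)=x\}$ and $df(e)=f(t(e))-f(o(e))$. The graph distance is $d(x,y)$, and $B(x,r)$ is the closed ball.

Let $G$ be the simply connected nilpotent Lie group containing $\Gamma$ as a lattice. As in \cite{IKN2}, decompose its Lie algebra as $\g=\bigoplus_k\g^{(k)}$ along the lower central series, and let $\tau_s$ be the dilation which multiplies $\g^{(k)}$ by $s^k$ in exponential coordinates. Fix a $\Gamma$-equivariant map $\Phi:V\to G$ and a norm on $\g^{(1)}$. For $\ell\in\mathrm{Hom}(\g^{(1)},\mathbb{R})$ put $h_\ell(x)=\ell\big(\log\Phi(x)|_{\g^{(1)}}\big)$. Then $dh_\ell$ is $\Gamma$-invariant.

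An {\it environment} $\omega$ assigns to each vertex and each unoriented edge a label in a standard Borel space. Under $\bP$, the labels are independent and their joint law is $\Gamma$-invariant. The label of an edge includes a conductance
$$
\cc(e)=\cc(\ol e)\in\{0\}\cup[K^{-1},K],
$$
where $K\geq1$ is fixed. The edge is {\it open} if $\cc(e)>0$. We put $m(x)=\sum_{e\in E_x}\cc(e)$ and $p_0(e)=\cc(e)/m(o(e))$. A walk at an isolated vertex stays there.

Let $\K(x,r)$ be the set of vertices of $B(x,2r)$ joined to $V\setminus B(x,5r)$ by an open path. Let $\U(x,r)$ be the event that an open path joins $B(x,r)$ to $V\setminus B(x,9r)$, and that any two vertices of $\K(x,r)$ are joined by an open path in $B(x,5r)$. Our first assumption expresses supercriticality.

\vspace{2mm}
\noindent
{\bf (A1)}: {\it For every $x\in V$, $\bP(\U(x,r))\to1$ as the integer $r$ tends to infinity.}

\vspace{2mm}
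\noindent
This is trivial if all edges are open. If $X$ is simple and vertex-transitive, and each edge is open with the same probability $p>p_c(X)$, it holds by Contreras--Martineau--Tassion \cite[Proposition 1.3]{CMT}. In particular, it holds in the whole supercritical phase on $\mathbb{Z}^d$, $d\geq2$. Under {\bf (A1)} there is almost surely a unique infinite open cluster $\C$ (see Lemma \ref{coarse}).

A random function on $V$ is {\it stationary} if $f(\gamma\omega,\gamma x)=f(\omega,x)$ for $\gamma\in\Gamma$. It is {\it $r$-local} if, in addition, $f(x)$ depends only on the labels of the vertices and edges inside $B(x,r)$. The same terms apply to functions on $E$, with $x=o(e)$.

\vspace{2mm}
\noindent
{\bf (A2)}: {\it For some $r_*\geq1$, the transition probabilities $p_\ve$ $(0<\ve\leq1)$ are $r_*$-local, and
$$
p_\ve(e)=p_0(e)\big(1+\ve q(e)+o(\ve)\big)\qquad(\ve\searrow0)
$$
uniformly in $\omega$ and $e$, where $q$ is bounded and $r_*$-local.}

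\vspace{2mm}
Let $P^\ve_x$ be the law in the environment $\omega$ of the $p_\ve$-walk $(w_n)$ started at $x$, and let $e_n$ be the edge which it uses from $w_{n-1}$ to $w_n$. Put $\mathbb{P}^\ve_x=\bP(d\omega)P_x^\ve$. Fix $x_*\in V$ with $\bP(x_*\in\C)>0$, assume $\Phi(x_*)=\one_G$, and put
$$
\ol{\mathbb{P}}^\ve=\mathbb{P}^\ve_{x_*}(\,\cdot\,|\,x_*\in\C),\qquad \xi_n=\log\Phi(w_n)|_{\g^{(1)}}.
$$

We next define the asymptotic direction. For stationary functions $f$ on $V$ and $\alpha,\alpha'$ on $E$, set
$$
\la f\ra=\sum_{x\in\mathcal{F}}\bE f(x),\qquad Q(f)=\frac{\la mf\one_\C\ra}{\la m\one_\C\ra},\qquad
\La\alpha,\alpha'\Ra=Q\Big(x\mapsto\sum_{e\in E_x}p_0(e)\alpha(e)\alpha'(e)\Big).
$$
A {\it 1-form} is a stationary function on the open edges of $\C$ with $\alpha(\ol e)=-\alpha(e)$; we extend it by zero to $E$. The 1-forms with $\|\alpha\|^2:=\La\alpha,\alpha\Ra<\infty$ form a Hilbert space. We write
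$$
\dv\alpha(x)=\sum_{e\in E_x}p_0(e)\alpha(e),\qquad |\alpha|^2(x)=\sum_{e\in E_x}p_0(e)\alpha(e)^2,
$$
and call $\alpha$ {\it harmonic} if $\dv\alpha=0$. For bounded stationary $f$ we have $\La\alpha,df\Ra=-2Q(f\,\dv\alpha)$. Hence the harmonic 1-forms are the orthogonal complement of the forms $df$ with $f$ bounded and local. Let $\Pi$ be the orthogonal projection onto them. The forms $\theta_\ell=\Pi\,dh_\ell$ are the increments of the harmonic realization of $\C$. The {\it asymptotic direction} $\rho(q)\in\g^{(1)}$ is defined by
\begin{equation}\label{rho}
\ell\big(\rho(q)\big)=\La q,\theta_\ell\Ra\qquad\big(\ell\in\mathrm{Hom}(\g^{(1)},\mathbb{R})\big).
\end{equation}
For the periodic family of \cite{IKN2}, this is the vector denoted there by $\rho_{\mathbb{R}}(\gamma_p)$.

Our first result gives the response uniformly in time.

\begin{tm}\label{response}
Assume {\bf (A1)} and {\bf (A2)}. For every $\delta>0$ there is $\ve_0>0$ such that
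$$
\ol{\mathbb{E}}^\ve\big\|\xi_n-\ve n\rho(q)\big\|\leq\delta\ve n\qquad(0<\ve\leq\ve_0,\ n\geq3,\ \ve^2n\geq\log n).
$$
More generally, the same estimate holds for $\sum_{k=1}^n\alpha(e_k)-\ve n\La q,\Pi\alpha\Ra$, for any given bounded local antisymmetric function $\alpha$ on $E$.
\end{tm}

The main theorem describes the walk almost surely, for fixed $\ve$.

\begin{tm}\label{ballistic}
Assume {\bf (A1)} and {\bf (A2)}.

\noindent
{\rm (1)} For every $\delta>0$ and all sufficiently small $\ve>0$,
$$
\limsup_{n\to\infty}\big\|\xi_n/n-\ve\rho(q)\big\|\leq\delta\ve\qquad\ol{\mathbb{P}}^\ve\text{-a.s.}
$$
{\rm (2)} Suppose $\rho(q)\neq0$. For all sufficiently small $\ve>0$ there is a deterministic vector $v_\ve\in\g^{(1)}\setminus\{0\}$ such that, $\ol{\mathbb{P}}^\ve$-a.s., $\tau_{1/n}\Phi(w_{[nt]})\to\exp(tv_\ve)$ uniformly in $0\leq t\leq1$. Moreover,
$$
\lim_{\ve\searrow0}\frac{v_\ve}{\ve}=\rho(q).
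$$
{\rm (3)} Suppose $\ell(\rho(q))>0$. For all sufficiently small $\ve>0$ there is $\kappa>0$ such that
$$
\sum_{n=0}^\infty\ol{\mathbb{E}}^\ve\big[e^{-\kappa\ell(\xi_n)}\big]<\infty.
$$
\end{tm}

By (3), the probability that $\ell(\xi_n)$ ever falls below $-L$ decays exponentially in $L$. This is the kind of estimate which is postulated in Sznitman's condition (T) \cite{Sz01}.

\section{Preliminaries}

\subsection{Some properties of nilpotent covering graphs}

There are integers $D\geq2$ and $k_0\geq1$ for which the following hold.

\vspace{1mm}
\noindent
{\bf (1)} {\it Volume growth} \cite{Gui}: $cr^D\leq|B(x,r)|\leq Cr^D$ for $r\geq1$.

\vspace{1mm}
\noindent
{\bf (2)} {\it Poincar\'e inequality} (cf.~\cite{CSC}): If $f_{x,r}$ is the mean of $f$ on $B(x,r)$, then
\begin{equation}\label{poincare}
\sum_{y\in B(x,r)}|f(y)-f_{x,r}|\leq Cr\sum_{o(e)\in B(x,k_0r)}|df(e)|.
\end{equation}

\noindent
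{\bf (3)} {\it Boundaries}: Let $A\subset V$ be finite and connected, $O$ a component of $X\setminus A$, and $\partial O$ the set of vertices of $O$ adjacent to $A$. Then any two vertices of $\partial O$ are joined by a sequence in $\partial O$ with jumps of length at most $k_0$. Indeed, the edges leaving $O$ form a minimal cutset, and cycles of bounded length generate the cycle space because $\Gamma$ is finitely presented. Thus \cite[Theorem 5.1]{Timar} applies; see also \cite{BaBe}.

\vspace{1mm}
\noindent
{\bf (4)} {\it Ends}: $X$ has one end, and every vertex is within distance $k_0$ of a bi-infinite geodesic. The two halves of a geodesic through a point outside $B(x,2r)$ cannot both meet $B(x,r)$. Hence $V\setminus B(x,2r+k_0)$ lies in the infinite component of $X\setminus B(x,r)$.

\vspace{1mm}
\noindent
{\bf (5)} {\it Powers of generators}: Each $\gamma\in\Gamma$ of word length $|\gamma|$ is a product of at most $C$ powers of generators with exponents $O(|\gamma|)$. This holds in every finitely generated nilpotent group, by induction on the step $k$. Indeed, an element of length $O(n)$ in the last term of the lower central series is a bounded product of powers of $k$-fold commutators of generators with exponents $O(n^k)$ \cite{Gui}. One expands the exponents in base $n$ and uses the multilinearity of these commutators.

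\subsection{Coarse graining}

We use a static renormalization in the spirit of \cite{AP, CMT}. Let $M\geq10k_0$ be an integer. Choose a maximal set of vertices at mutual distances greater than $M/10$, and call them {\it sites}. The {\it blocks} $B(y,M/10)$ around the sites cover $V$. For $z\in V$, fix a site $y(z)$ whose block contains $z$. Two sites are neighbors if their distance is at most $M$. The number of neighbors of a site is bounded independently of $M$.

Suppose that for each site $y$ we are given an event ``$y$ is good''. We require that it be contained in $\U(y,M)$, depend only on the labels in $B(y,11M)$, and fail with probability at most $e^{-\lambda}$. A {\it bad component} is a connected component of the union of the blocks of the bad sites. The {\it hull} of a connected set $A_0$ is the union of $A_0$ and the bad components which meet it or are adjacent to it.

Write $\K(y)=\K(y,M)$. If $y$ is good, then $\K(y)$ is non-empty and lies in one open cluster of $B(y,5M)$. If $y'$ is a neighbor of $y$, the starting point of the long path in $\U(y,M)$ belongs to $\K(y)\cap\K(y')$. Thus (3) above gives the following property.

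\vspace{2mm}
\noindent
{\bf (H)}: {\it If $A$ is a finite hull and $O$ is a component of $X\setminus A$, then the sites $y(z)$, $z\in\partial O$, are good. Any two of the sets $\K(y(z))$, $z\in\partial O$, are linked by a chain of such sets in which consecutive members intersect.}

\begin{lm}\label{coarse}
There are constants $\lambda_*$ and $\vartheta\leq1/100$, depending only on $X$, with the following property. Let $\lambda\geq\lambda_*$ and $s_0=M/\vartheta$. For each $x\in V$ there is a random variable $\sigma(x)\in\{s_0,2s_0,\dots\}$ such that:

\noindent
{\rm (i)} For $s>s_0$, the event $\{\sigma(x)=s\}$ is contained in an event $N_s(x)$ which depends only on the labels in $B(x,s)$ and has probability at most $e^{-c\lambda s/M}$.

\noindent
Moreover, the following hold for every $s\geq\sigma(x)$.

\noindent
{\rm (ii)} Let $A_0$ be the union of $B(x,12M)$ and a geodesic of length $l$ from $x$. The hull of $A_0$ is covered by $C(s+l)/M$ blocks, and its bad components have diameter at most $(s+l)/100$.

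\noindent
{\rm (iii)} There is a connected open subgraph of $B(x,2s)\setminus B(x,s)$ which meets every open path from $B(x,s)$ to $V\setminus B(x,5s/2)$.

\noindent
{\rm (iv)} $B(x,s)$ meets an infinite open cluster.
\end{lm}

\pf For $s=js_0$, let $N_s(x)$ be the event that some connected set of $j$ sites containing $y(x)$ has more than $\vartheta j$ bad sites. There are at most $C^j$ choices of this set and of its bad part. A fixed fraction of the bad sites are more than $22M$ apart, and so are independent. This gives the bound in (i) once $\lambda_*$ is large in terms of $\vartheta$. Let $\sigma(x)$ be the largest $s$ for which $N_s(x)$ occurs, or $s_0$ if there is none. For $s\geq\sigma(x)$, every finite connected set $S\ni y(x)$ of sites has at most $\vartheta(|S|+s/M)$ bad sites.

(ii) The sites whose blocks meet or are adjacent to $A_0$ form a connected set $S_0$ with $|S_0|\leq C(1+l/M)$. Add the bad sites of the hull one at a time, keeping the set connected. The preceding bound shows that there are at most $2\vartheta(|S_0|+s/M)$ of them. We fix $\vartheta$ so that this is at most $(s+l)/(100M)$.

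(iii) By (ii), the hull $A$ of $B(x,1.1s)$ lies in $B(x,1.15s)$. The infinite component $O$ of $X\setminus A$ contains $V\setminus B(x,5s/2)$. Each path in question therefore passes through some $z\in\partial O$, and $z\in\K(y(z))$. Take the union, over $z\in\partial O$, of the open clusters of $B(y(z),5M)$ containing $\K(y(z))$. It is connected by {\bf (H)}.

(iv) Let $(z_i)_{i\in\mathbb{Z}}$ be a geodesic with $d(x,z_0)\leq k_0$, let $A$ be the hull of $\{z_0,\dots,z_R\}$, and let $O$ be the infinite component of $X\setminus A$. A bad component touching $z_i$ $(i\geq0)$ has diameter at most $(s+i+k_0)/100$. So $z_{-j}\notin A$ for $j>s/50$. Hence $\partial O$ contains a vertex of $B(x,s/2)$, and also some $z_i$ with $i>R$. By {\bf (H)}, an open path joins $B(x,s)$ to $B(z_i,3M)$. Let $R\to\infty$. \qed

\vspace{2mm}
By {\bf (A1)}, the lemma applies with the events $\U(y,M)$ for one fixed large $M$. We denote the resulting variable by $\rr(x)$. We make it and its events $N_s(x)$ stationary by defining them on $\mathcal{F}$ and translating. Then $\rr(x)$ has an exponential tail, and $\C$ exists and is unique. For $s\geq\rr(x)$, the event $\U(x,s)$ holds, the set $\C\cap B(x,s)$ consists of the vertices of $B(x,s)$ joined to $V\setminus B(x,3s)$, and any two of them are joined inside $B(x,3s)$.

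\subsection{Tame functions and harmonic 1-forms}

For a stationary function $f$, put $\|f\|_p=\max_x\|f(x)\|_{L^p(\bP)}$. We call $f$ {\it tame} if $\|f\|_p\leq Cp^C$ for all $p\geq1$ and, for each $r$, the value $f(x)$ agrees with that of an $r$-local function outside an event of probability $Ce^{-cr}$. Tame functions on $E$ are defined likewise. Tame functions form an algebra, which contains $\one_\C$ and the bounded local functions. Let $f_r(x)$ be the conditional expectation of $f(x)$ given the labels in $B(x,r)$. Truncating the local approximants, we see that $\|f-f_r\|_2\leq Ce^{-cr}$ for tame $f$.

Let $[x]$ be a vertex of $\C$ nearest to $x$. Let $r(x,y)$ be the least integer $r$ such that $[x]$ and $[y]$ are joined by an open path in $B(x,r)$, and let $\pp(x,y)$ be a simple path of this kind. All ties are broken by fixed $\Gamma$-equivariant orderings. If $\rr(x)$, $\rr(y)$ and $d(x,y)$ are at most $s$, then $r(x,y)\leq Cs$, and all these objects can be read off from the labels in $B(x,Cs)$. Consider the pairs with $d(x,y)\leq R$, for a fixed $R$. Outside an event of probability $C(R)e^{-cs}$, a given vertex lies only on paths $\pp(x,y)$ with $x$ within distance $s$ of it. Together with Minkowski's inequality, this shows that the number of these paths through a vertex is tame. So is any stationary superposition, with tame weights, of the unit flows along them.

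Write each vertex as $x\in\gamma_x\mathcal{F}$, and define the symmetric averaging operator
$$
A_Rf(x)=\frac{1}{b_R}\sum_{y\,:\,|\gamma_x^{-1}\gamma_y|\leq R}f(y),\qquad b_R=\#\{\gamma\in\Gamma\,|\,|\gamma|\leq R\}.
$$

\begin{lm}\label{concentration}
For tame $f$ there is $b>0$ such that $\bP\big(|A_Rf(x)-\la f\ra|>R^{-b}\big)\leq Ce^{-R^b}$.
\end{lm}

\pf Let $f'$ be the $R^{1/4}$-local approximant, truncated at height $R^{1/8}$. Both $\bP(f(y)\neq f'(y))$ and $\|f-f'\|_1$ are at most $Ce^{-R^c}$. The variables $f'(y)$ split into $CR^{D/4}$ classes, each consisting of independent variables. By Hoeffding's lemma and H\"older's inequality,
$$
\bP\big(|A_Rf'(x)-\la f'\ra|>R^{-1/8}\big)\leq2\exp(-cR^{3D/4-1/2}).\qed
$$

\begin{lm}\label{hodge}
The tame harmonic 1-forms are dense in the space of square integrable harmonic 1-forms.
\end{lm}

\pf Let $\alpha$ be harmonic and orthogonal to all tame harmonic 1-forms. We show that $\alpha=0$. Consider a random open path $\pp$ in $\C$ with a random weight $\phi$. Let $J$ be the stationary flow obtained by summing the $\Gamma$-translates of $\phi$ times the unit flow along $\pp$. If $J$ is tame and divergence free, then $J/\cc$ is a tame harmonic 1-form, and stationarity gives
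\begin{equation}\label{pairing}
0=\La\alpha,J/\cc\Ra=\frac{2}{\la m\one_\C\ra}\,\bE\Big[\phi\sum_{e\in\pp}\alpha(e)\Big].
\end{equation}

\step{1} Take a fixed closed path $\pp$. Let $\phi$ be the indicator that it is open and lies in $\C$, multiplied by an arbitrary bounded function of finitely many labels. By (\ref{pairing}), $\alpha$ sums to zero along closed paths in $\C$. Thus $\alpha=du$ on $\C$, where we normalize $u([x_*])=0$.

\step{2} The variables $\Delta(x,y)=u([y])-u([x])$ are integrable, because
$$
\bE|\Delta(x,y)|\leq C\|\alpha\|\sum_{e\in E}\bP\big(e\in\pp(x,y)\big)^{1/2}<\infty.
$$
Take $\pp=\pp(x_*,\gamma x_*)$ and $\phi=1$. Each point of the orbit $\Gamma x_*$ gives rise to one start and one end of a translate, so $J$ is divergence free. Hence $\bE\Delta(x_*,\gamma x_*)=0$. Every $\gamma\neq1$ acts ergodically on the labels, and therefore $\bE|\Delta(x_*,\gamma^kx_*)|=o(|k|)$. By (5) of Section 3.1, we obtain $\bE|u([x])|=o(d(x_*,x))$. This way of proving sublinearity of a cocycle is familiar from \cite{Austin}.

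\step{3} Let $u'$ be $u$ truncated at $\pm\delta R$. Let $\varphi\geq0$ be $R^{-1}$-Lipschitz, equal to $1$ on $B(x_*,R)$ and to $0$ outside $B(x_*,2R)$. Harmonicity gives $\sum_e\cc\,\alpha\,d(\varphi u')=0$. Since $\alpha\,du'\geq0$, it follows that
$$
\sum_{e\subset B(x_*,R)}\cc(e)\alpha(e)^2\,\one_{\{|u(o(e))|,\,|u(t(e))|\leq\delta R\}}\leq\delta\sum_{e\subset B(x_*,2R+1)}\cc(e)|\alpha(e)|.
$$
Take expectations, divide by $R^D$ and let $R\to\infty$. By Step 2, we get $\|\alpha\|^2\leq C\delta\|\alpha\|$ for every $\delta>0$. \qed

\section{Proof of main results}

From now on, $\ve$ is so small that $|p_\ve/p_0-1|\leq C\ve\leq1/2$ on open edges. We write $L_\ve f(x)=\sum_{e\in E_x}p_\ve(e)f(t(e))$, and say that $f$ is $p_\ve$-harmonic at $x$ if $L_\ve f(x)=f(x)$ or $x$ is isolated.

\subsection{Growth of positive harmonic functions}

We begin with a weak Harnack inequality for the reversible walk. On $\mathbb{Z}^d$, a much stronger one is due to Barlow \cite{Barlow}. What matters here is that the exponent $b_0$ does not depend on $a$.

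\begin{lm}\label{harnack}
There is $b_0\in(0,1/2)$ such that, for every $a\in(0,b_0)$ and all large $M$, the following event has probability at least $1-e^{-M^{b_0}}$: the event $\U(y,M)$ holds, and every positive function $u$ which is $p_0$-harmonic on $B(y,10M)$ satisfies
$$
\max_{\K(y,M)}u\leq e^{M^a}\min_{\K(y,M)}u.
$$
\end{lm}

\pf We may assume $\rr(y)\leq M$, so that $\U(y,M)$ holds and $\K(y,M)\subset\C$.

\step{1} Sum the identity
$$
du\;d(\varphi^2/u)=(d\varphi)^2-u(o(e))u(t(e))\big(d(\varphi/u)\big)^2
$$
against $\cc$, with $\varphi$ a linear cut-off function. Since $(du)^2\geq u(o(e))u(t(e))(d\log u)^2$, we obtain
\begin{equation}\label{cacc}
\sum_{e\subset B(z,r)}\cc(e)\,\big(d\log u(e)\big)^2\leq Cr^{D-2}\qquad\big(r\geq1,\ B(z,2r)\subset B(y,10M)\big).
\end{equation}
Let $T(x)$ be the number of edges $e$ with $x\in\pp(o(e),t(e))$. Call $(z,r)$ {\it regular} if $r(o(e),t(e))\leq r$ whenever $o(e)\in B(z,k_0r)$, and $\sum_{B(z,2k_0r)}T^2\leq C_1r^D$. For $C_1$ large, Lemma \ref{concentration} shows that this fails with probability at most $Ce^{-r^c}$.

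Put $f(x)=\log u([x])$. Let $z\in B(y,4M)$ and $r\leq r_1:=\lfloor M/k_0\rfloor$. If $(z,r)$ is regular, then (\ref{cacc}), the Schwarz inequality and (\ref{poincare}) give
\begin{equation}\label{bmo}
\sum_{o(e)\in B(z,k_0r)}|df(e)|\leq Cr^{D-1},\qquad\sum_{B(z,r)}|f-f_{z,r}|\leq Cr^D.
\end{equation}

\step{2} Outside an event of probability $Ce^{-M^{c}}$, with $c$ independent of $a$, the pairs $(z,r)$ are regular for all $z\in B(y,4M)$ and all integers $r\geq M^{1/4}$. Call $z$ {\it rough} if $(z,r)$ is not regular for some integer $r\in[M^{a/D},M^{1/4}]$. By tameness, outside an event of probability $Ce^{-c\sqrt M}$, roughness of each $z\in B(y,4M)$ coincides with an event determined by the labels in $B(z,\sqrt M)$. For large $M$, this event has probability at most $M^{-2D}$. The probability that it occurs at $k=\lfloor\sqrt M/3\rfloor$ points of $B(y,4M)$ with mutual distances greater than $2\sqrt M$ is at most $(CM^{-D})^k$. Hence, with the required probability, every path from $B(y,2M)$ to $V\setminus B(y,4M)$ contains a point $z\in B(y,4M)$ which is not rough.

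For such $z$, we use (\ref{bmo}) on dyadic radii from $M^{a/D}$ to $r_1$, and then on a chain of balls of radius $r_1$ from $z$ to $y$. This gives
\begin{equation}\label{notrough}
|f(z)-f_{y,r_1}|\leq CM^{a(D-1)/D}+C\log M\leq M^a/2.
\end{equation}

\step{3} Let $x\in\K(y,M)$. Since $x\in\C$, the maximum principle provides an open path from $x$ to $V\setminus B(y,4M)$ on which $u\geq u(x)$, and another on which $u\leq u(x)$. Each contains a point satisfying (\ref{notrough}), and $f=\log u$ on $\C$. Therefore $|\log u(x)-f_{y,r_1}|\leq M^a/2$. \qed

\begin{lm}\label{compare}
Let $S\subset\C$ be finite. From any starting point, the exit distributions from $S$ of the $p_\ve$-walk and the $p_0$-walk agree up to a factor $e^{\pm C\ve|S|}$.
\end{lm}

\pf Change the transition probabilities at one vertex $z\in S$ at a time. Starting from $z$, the probability of leaving $S$ at a given point has the form $\sum_{e\in E_z}p(e)a_e/\sum_{e\in E_z}p(e)b_e$, where $a_e,b_e\geq0$ do not depend on $p|_{E_z}$. It therefore changes by a factor $e^{\pm C\ve}$. From any other starting point, the exit probability is an affine function of this one, with non-negative coefficients which do not depend on $p|_{E_z}$. \qed

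\vspace{2mm}
Fix $a\in(0,b_0)$. For large $M$, call a site good if the event of Lemma \ref{harnack} holds. This event depends only on the conductances in $B(y,11M)$. Let $\sigma(x)$ be given by Lemma \ref{coarse} with $\lambda=M^{b_0}$. Its tail decays at the rate $M^{b_0-1}$. The next proposition shows that harmonic functions of the non-reversible walk grow at the much smaller rate $M^{a-1}$.

\begin{pr}\label{growth}
Let $M$ be large, $\ve M^D\leq1$, $x\in\C$ and $s\geq\sigma(x)$. Let $u>0$ be $p_\ve$-harmonic on $B(x,5s)\setminus\{x\}$, with $L_\ve u(x)\leq2u(x)$. Then
$$
u(z)\leq\exp(CsM^{a-1})\,u(x)\qquad\big(z\in\C\cap B(x,2s+1)\big).
$$
\end{pr}

\pf We may assume $u(z)>u(x)$. Note that
\begin{equation}\label{neighbor}
u(t(e))\leq Cu(o(e))\qquad\big(e\text{ open},\ o(e)\in B(x,5s)\big).
\end{equation}

\step{1} Let $A$ be the hull of the union of $B(x,12M)$ and a geodesic from $x$ to $z$. Let $Y$ be the set of sites $y(z')$ such that $z'\notin A$ is adjacent to $A$ and $\K(y(z'))\subset\C$. By Lemma \ref{coarse} (ii), $A\subset B(x,3s)$, and there is an integer $N\leq Cs/M$ with $|Y|<N$ and $|A|\leq CNM^D$.

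Each $y\in Y$ is good, and $u$ is $p_\ve$-harmonic on $B(y,10M)$. Compare $u$ with the $p_0$-harmonic function on $\C\cap B(y,10M)$ with the same boundary values, extended by $1$ off $\C$. Lemma \ref{compare} shows that the interval $I_y=[\min_{\K(y)}u,\max_{\K(y)}u]$ has logarithmic length at most $M^a+C\ve M^D\leq2M^a$. The set $(u(x),u(z))\setminus\bigcup_{y\in Y}I_y$ consists of at most $N$ open intervals, which we call {\it gaps}. It remains to bound their total logarithmic length.

\step{2} Fix a gap $(u_-,u_+)$. Call a vertex {\it low} if $u\leq u_-$ and {\it high} if $u\geq u_+$, and put
$$
S=\{z'\in A\cap\C\,|\,u_-<u(z')<u_+\}.
$$
If $z'\in\C\setminus A$ is adjacent to $A$, then $z'\in\K(y(z'))$ and $y(z')\in Y$, so $z'$ is low or high. Hence every open edge leaving $S$ ends at a low or a high vertex.

We claim that some open path in $B(x,4s)$ goes from a low to a high vertex with all its intermediate vertices in $S$. Take any open path from $x$ to $z$. Each of its excursions outside $A$ stays in one component $O$ of $X\setminus A$, and begins and ends in $\partial O\cap\C$. By {\bf (H)}, all the sites $y(z')$, $z'\in\partial O$, belong to $Y$, and their intervals have a connected union. Thus the two ends of the excursion are both low or both high. Delete the interiors of all excursions. In the remaining sequence, take the first high vertex and the last low vertex before it. The part between them contains no deleted excursion, which proves the claim.

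\step{3} We show that
\begin{equation}\label{gap}
u_+/u_-\leq C(1+|S|)^2e^{C\ve|S|}.
\end{equation}
If the path of Step 2 is a single edge, this follows from (\ref{neighbor}). Otherwise, consider the network of open edges with an endpoint in $S$, with potential $0$ at the low vertices and $1$ at the high ones. The potential $\phi(z')$ at $z'\in S$ is the probability that the $p_0$-walk leaves $S$ at a high vertex. By Step 2, the total current is at least $K^{-1}(1+|S|)^{-1}$. It reaches the low vertices through at most $C|S|$ edges. Hence some $z'\in S$, joined to a low vertex by an open edge, has $\phi(z')\geq c(1+|S|)^{-2}$. Since $x\notin S$, the function $u$ is $p_\ve$-harmonic on $S$. By (\ref{neighbor}) and Lemma \ref{compare},
$$
Cu_-\geq u(z')\geq u_+e^{-C\ve|S|}\phi(z'),
$$
which gives (\ref{gap}).

The sets $S$ belonging to different gaps are disjoint subsets of $A$. By concavity of the logarithm, the total logarithmic length of the gaps is at most
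$$
CN+2N\log(1+|A|/N)+C\ve|A|\leq CN\log M.
$$
The intervals $I_y$ contribute at most $2NM^a$, and the proposition follows. \qed

\subsection{The environment seen from the walk}

For $0<\eta\leq1/2$, let $g_\eta(x,y)=\sum_{k\geq0}(1-\eta)^kP^\ve_x(w_k=y)$. This is the Green function of the walk which is killed with probability $\eta$ before each step. A {\it weight} is a function $W:V\times V\to(0,\infty)$ whose logarithm is $\ve$-Lipschitz in each variable. For a random function $F\geq0$, put
$$
\mathcal{S}_{W,\eta}(F)=\sum_{x,y\in V}W(x,y)\,\bE\big[\one_\C(x)g_\eta(x,y)F(y)\big].
$$
Let $\Lambda_\ve(r)$ be the least constant such that
\begin{equation}\label{Lambda}
\mathcal{S}_{W,\eta}(F)\leq\Lambda_\ve(r)\,\|F\|_2\;\mathcal{S}_{W,\eta}(1)
\end{equation}
for all weights $W$, all $\eta$, and all $r$-local $F\geq0$.

\begin{pr}\label{density}
For every $a>0$ and all sufficiently small $\ve$,
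$$
\Lambda_\ve(r)\leq C(a)\exp\big(r^a+\ve^{1/(2D)}r\big)\qquad(r\geq1).
$$
\end{pr}

\pf Let $a\in(0,b_0)$, and let $M\geq r_*$ and $\sigma$ be as in Proposition \ref{growth}. Fix $y\in V$ and $s\geq s_0$. Put $U=B(y,2s)$ and $U'=B(y,5s)$. Let $\mathcal{G}$ be the $\sigma$-field generated by the labels which are not inside $B(y,s)$.

A {\it port} is a vertex outside $U$ joined to $U$ by an open edge. An {\it outer cluster} is a component of the open subgraph on $V\setminus U$. For $x\notin U$, let $H(x)$ be the probability that the killed walk from $x$ enters $U$. Let $\beta$ be the maximum, over the ports $z$, of the probability that the walk from $z$ is killed outside $U'$ before entering $U$, and let $z_*$ be a maximizer. Let $\mathcal{O}$ be the event that some outer cluster containing a port is infinite, and that every outer cluster which contains a port and leaves $U'$ is infinite. All these objects are $\mathcal{G}$-measurable. On $\mathcal{O}$, we have $\beta>0$ and $z_*\in\C$; also $x\in\C$ whenever $x\notin U'$ and $H(x)>0$. By Lemma \ref{coarse} (iii) at scale $2s$,
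$$
\{y\in\C,\ \sigma(y)\leq s\}\subset\mathcal{O}.
$$
Define the $\mathcal{G}$-measurable variables
$$
Z(x)=\frac{\one_{\mathcal{O}}\,H(x)}{\eta+\beta}\quad(x\notin U'),\qquad Z(x)=\frac{\one_{\mathcal{O}}}{\eta+\beta}\quad(x\in U').
$$

\step{1} We bound $Z$ by Green functions, whatever the labels inside $B(y,s)$ may be. A walk which enters $U$ is either killed in $U'$, or leaves $U$ for the last time through a port and is then killed outside $U'$. Therefore
$$
H(x)\leq\eta\,g_\eta(x,U')+\beta\,g_\eta(x,U)\leq(\eta+\beta)\,g_\eta(x,U').
$$
If $x\notin U'$, we use this at $x$. If $x\in U'$, we use it at $z_*$, where $H(z_*)\geq c$. In both cases,
\begin{equation}\label{lower}
Z(x)\leq C\sum_{x'\in B(x,10s)}\one_\C(x')\,g_\eta(x',U').
\end{equation}

\step{2} We prove a converse bound on $\{y\in\C,\ \sigma(y)\leq s\}$. Let $\zeta=1/g_\eta(y,y)\geq\eta$ be the probability that the walk from $y$ is killed before returning. Let $u_0(z)$ be the probability that the walk from $z$, with the killing switched off in $U'$, is killed before hitting $y$. Then $u_0(y)=0$, and $u_0$ is $p_\ve$-harmonic on $U'\setminus\{y\}$. Coupling the two killed walks gives $\beta\leq u_0(z_*)$ and $L_\ve u_0(y)\leq\zeta$. Proposition \ref{growth}, applied at $y$ to $u=u_0+\zeta$, yields
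$$
\eta+\beta\leq u(z_*)\leq\exp(CsM^{a-1})\,\zeta.
$$
We have $g_\eta(x,y)\leq1/\zeta$ for all $x$, and $g_\eta(x,y)\leq H(x)/\zeta$ for $x\notin U$. Hence
\begin{equation}\label{upper}
\one_\C(x)\,g_\eta(x,y)\,\one_{\{\sigma(y)\leq s\}}\leq\exp(CsM^{a-1})\,Z(x).
\end{equation}

\step{3} Suppose that $F'(y)\geq0$ depends only on the labels in $B(y,s)$, for each $y$. Then $F'(y)$ is independent of the variables $Z(x)$ attached to $y$. Multiply (\ref{upper}) by $W(x,y)F'(y)$, take expectations, insert (\ref{lower}), and sum over $x$ and $y$. Moving the two arguments of $W$ costs a factor $Cs^{2D}e^{15\ve s}$, which is at most $\exp(CsM^{a-1})$. Thus
\begin{equation}\label{onescale}
\mathcal{S}_{W,\eta}\big(F'\one_{\{\sigma\leq s\}}\big)\leq\exp(CsM^{a-1})\,\sup_y\bE F'(y)\;\mathcal{S}_{W,\eta}(1).
\end{equation}

Now let $F\geq0$ be $r$-local; we may assume that $r$ is large. Take $M=\lfloor\min\{r,\ve^{-1/D}\}\rfloor$, and let $s_1\leq Cr$ be the first multiple of $s_0$ which is at least $r$. Then
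$$
F\leq F\one_{\{\sigma\leq s_1\}}+\sum_{s>s_1,\ s\in s_0\mathbb{N}}F\one_{N_s}\one_{\{\sigma\leq s\}},\qquad
\bE\big[F(y)\one_{N_s(y)}\big]\leq\|F\|_2\exp(-csM^{b_0-1}).
$$
Since $a<b_0$, the bounds given by (\ref{onescale}) are summable in $s$. We conclude that
$$
\Lambda_\ve(r)\leq C\exp(CrM^{a-1})\leq C\exp\big(Cr^a+C\ve^{(1-a)/D}r\big).
$$
As $a$ can be taken arbitrarily small, the proposition follows. \qed

\subsection{Proof of Theorem \ref{response}}

The next lemma combines the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ} with an exponential inequality of Bercu and Touati \cite{BT}. It holds in each fixed environment.

\begin{lm}\label{forback}
Let $n\geq3$ and $\ve^2n\geq\log n$. For every 1-form $\alpha$ and every $x\in\C$,
$$
E^\ve_x\Big|\sum_{k=1}^n\alpha(e_k)\Big|+E^\ve_x\Big|\sum_{k=0}^{n-1}\dv\alpha(w_k)\Big|\leq C\ve\sqrt n\,\Big(E^\ve_x\sum_{k=0}^n|\alpha|^2(w_k)\Big)^{1/2}.
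$$
\end{lm}

\pf Put
$$
\mathcal{M}=\sum_{k=1}^n\big(\alpha(e_k)-\dv\alpha(w_{k-1})\big),\qquad\mathcal{V}=\sum_{k=1}^n\alpha(e_k)^2+\sum_{k=0}^n|\alpha|^2(w_k).
$$
Let $\mathcal{M}^*$ be $\mathcal{M}$ evaluated on the reversed path. The two sums in the statement are $(\mathcal{M}-\mathcal{M}^*)/2$ and $-(\mathcal{M}+\mathcal{M}^*)/2$, up to boundary terms of size at most $\mathcal{V}^{1/2}$.

Under $P^0_x$, the summands of $\mathcal{M}$ are martingale differences. The inequality $e^{s-s^2/2}\leq1+s+s^2/2$ then gives $E^0_x\exp(t|\mathcal{M}|-2t^2\mathcal{V})\leq2$ for $t>0$. Path reversal preserves $\mathcal{V}$, and changes the $p_0$-probability of a path by a bounded factor. Summing over the possible endpoints, we get
$$
E^0_x\exp(t|\mathcal{M}^*|-2t^2\mathcal{V})\leq Cn^D.
$$
On paths of length $n$, the relative entropy of $P^\ve_x$ with respect to $P^0_x$ is at most $C\ve^2n$. The entropy inequality yields
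$$
t\,E^\ve_x\big[|\mathcal{M}|+|\mathcal{M}^*|\big]\leq4t^2E^\ve_x\mathcal{V}+C\ve^2n+C\log n.
$$
Optimize in $t$, and use $E^\ve_x\alpha(e_k)^2\leq2E^\ve_x|\alpha|^2(w_{k-1})$. \qed

\vspace{2mm}
We shall need the response for several initial laws. Let $\mu$ be a probability measure on the pairs $(\omega,x)$ with $x\in\C$, whose first marginal is absolutely continuous with respect to $\bP$. Put $\mathbb{E}_\mu=\int E^\ve_x\,d\mu$. We call $(\ve,n,\mu)$ {\it admissible} if $n\geq3$, $\ve^2n\geq\log n$, and
\begin{equation}\label{admissible}
\frac1n\sum_{k=0}^n\mathbb{E}_\mu F(w_k)\leq C_*\Lambda_\ve(r)\|F\|_2\qquad\text{for all $r$ and all $r$-local }F\geq0.
\end{equation}
We fix $C_*\geq20$ so large that the initial law of $\ol{\mathbb{P}}^\ve$ always satisfies (\ref{admissible}). This is possible: apply (\ref{Lambda}) with $\eta=1/n$ and $W(x,y)=e^{-\ve d(x_*,x)}$, keep only the starting points $x\in\Gamma x_*$ on the left, and use stationarity.

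Theorem \ref{response} is a special case of the following proposition.

\begin{pr}\label{main}
Let $f$ be a tame function and $\alpha$ a tame 1-form. Along any sequence of admissible triples with $\ve\to0$,
\begin{align}
&\mathbb{E}_\mu\Big|\frac1n\sum_{k=0}^{n-1}f(w_k)-Q(f)\Big|\to0,\label{replace}\\
&\mathbb{E}_\mu\Big|\frac{1}{\ve n}\sum_{k=1}^n\alpha(e_k)-\La q,\Pi\alpha\Ra\Big|\to0.\label{current}
\end{align}
\end{pr}

\pf Note that $\ve^2n\to\infty$. Along the given sequence, put
$$
\N(F)=\limsup\frac1n\sum_{k=0}^n\mathbb{E}_\mu|F(w_k)|.
$$

\step{1} Let $F$ be tame. Apply (\ref{admissible}) to each term of $|F|\leq|F_r|+\sum_{s\geq r}|F_{s+1}-F_s|$. Proposition \ref{density} and dominated convergence give, for every $a\in(0,1)$ and every integer $r\geq1$,
\begin{equation}\label{Nbound}
\N(F)\leq C(a)\Big(e^{r^a}\|F\|_2+\sum_{s\geq r}e^{s^a}\|F-F_s\|_2\Big)<\infty.
\end{equation}
Take $F=(|A_Rf-\la f\ra|-R^{-b})_+$, with $b$ from Lemma \ref{concentration}. Then $\|F\|_2\leq Ce^{-R^b/4}$, and $\|F-F_s\|_2\leq Ce^{-cs}$ for $s\geq CR$, with constants independent of $R$. Using (\ref{Nbound}) with $a<b$ and $r=\lceil CR\rceil$, we obtain
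\begin{equation}\label{average}
\lim_{R\to\infty}\N\big(A_Rf-\la f\ra\big)=0\qquad\text{for every tame }f.
\end{equation}

\step{2} We prove (\ref{replace}). Put $\tilde f=m(f-Q(f))\one_\C$, so that $\la\tilde f\ra=0$. For each pair $x,y\in\C$ with $|\gamma_x^{-1}\gamma_y|\leq R$, send the amount $\tilde f(x)/b_R$ from $x$ to $y$ along $\pp(x,y)$. Dividing the resulting flow by $\cc$, we get a tame 1-form $\alpha_R$ such that $m\,\dv\alpha_R=\tilde fA_R\one_\C-A_R\tilde f$ on $\C$. In other words,
$$
\la\one_\C\ra\big(f-Q(f)\big)=\dv\alpha_R+\frac1m\Big\{\tilde f\,\big(\la\one_\C\ra-A_R\one_\C\big)+A_R\tilde f\Big\}\qquad\text{on }\C.
$$
For fixed $R$, the time average of $\dv\alpha_R$ is $O(\ve)$ in $L^1$, by Lemma \ref{forback} and (\ref{Nbound}). As $R\to\infty$, the value of $\N$ on the remaining term tends to zero. This follows from (\ref{average}), the Schwarz inequality, the bound $\N(\tilde f^2)<\infty$, and the boundedness of $A_R\one_\C$ and of $1/m$ on $\C$. Thus (\ref{replace}) holds. The sum in it may be extended to $k=n$, since $\mathbb{E}_\mu f(w_n)^2=O(n)$.

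\step{3} We prove (\ref{current}). Let $\delta>0$. By Lemma \ref{hodge}, we can write
$$
\alpha=d\chi+j+\alpha',\qquad\|j-\Pi\alpha\|\leq\delta,\qquad\|\alpha'\|\leq\delta,
$$
where $\chi$ is bounded and local, $j$ is tame and harmonic, and $\alpha'$ is tame. The sum of $d\chi$ along the path is bounded. By Step 2, $\N(|\alpha'|^2)=\|\alpha'\|^2$. Hence Lemma \ref{forback} gives
$$
\limsup\frac{1}{\ve n}\,\mathbb{E}_\mu\Big|\sum_{k=1}^n\alpha'(e_k)\Big|\leq C\delta,
$$
with $C$ independent of $\delta$. Finally, since $\dv j=0$, assumption {\bf (A2)} gives
$$
\sum_{e\in E_x}p_\ve(e)j(e)=\ve\sum_{e\in E_x}p_0(e)q(e)j(e)+o(\ve)\big(|j|^2(x)\big)^{1/2}.
$$
The sum $\sum_kj(e_k)$ differs from the sum of these conditional means by a martingale whose $L^2$-norm is $O(\sqrt n)=o(\ve n)$. By Step 2 again, $(\ve n)^{-1}\sum_kj(e_k)\to\La q,j\Ra$ in $L^1$. Since $|\La q,j-\Pi\alpha\Ra|\leq C\delta$, letting $\delta\to0$ completes the proof. \qed

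\subsection{Proof of Theorem \ref{ballistic}}

Fix $\ell\neq0$, scaled so that $h=h_\ell$ satisfies $|dh|\leq1$. Put $\kappa=\ve^5$. For $L\in\mathbb{R}$, define
$$
\psi_L(t)=\min\{1,e^{-\kappa(t-L)}\},\qquad W_L(x,y)=e^{-2\kappa d(x_*,x)}\,\psi_L(h(y)).
$$
For small $\ve$, $W_L$ is a weight, and $Z_{L,\eta}:=\mathcal{S}_{W_L,\eta}(1)$ is finite.

\begin{lm}\label{lyapunov}
Let $\delta>0$. For all sufficiently small $\ve$, there is $C(\ve)$ such that
$$
Z_{L,\eta}\leq C(\ve)\min\{e^{\kappa L},1+|L|\}
$$
for all $L\in\mathbb{R}$ and all $0<\eta\leq\ve^4$ satisfying $\eta/(\ve\kappa)+\ell(\rho(q))\geq\delta$.
\end{lm}

\pf Let $n=\lceil\ve^{-3}\rceil$ and
$$
\mu(d\omega,y)=Z_{L,\eta}^{-1}\sum_{x\in V}W_L(x,y)\one_\C(x)g_\eta(x,y)\,\bP(d\omega).
$$
We have $\sum_yg_\eta(x,y)P^\ve_y(w_k=z)\leq(1-\eta)^{-k}g_\eta(x,z)$, and $\psi_L\circ h$ changes by a factor at most $e^{\kappa k}$ in $k$ steps. By (\ref{Lambda}), the triple $(\ve,n,\mu)$ is therefore admissible. Proposition \ref{main} gives, uniformly in $L$ and $\eta$,
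\begin{equation}\label{meandrift}
\mathbb{E}_\mu\big[h(w_n)-h(w_0)\big]=\ve n\big(\ell(\rho(q))+o(1)\big).
\end{equation}

Put $\Psi(t)=\int_t^\infty\psi_L(s)\,ds$. Then $\Psi\geq\psi_L/\kappa$. For $|s|\leq n$, it follows that
$$
\Psi(t)-(1-\eta)^n\Psi(t+s)\geq(1-\eta)^n\psi_L(t)\big(n\eta/\kappa+s-C\kappa n^2\big).
$$
Insert this in the telescoping identity
$$
\sum_{k\geq0}(1-\eta)^k\big\{\Psi(h(w_k))-(1-\eta)^n\Psi(h(w_{k+n}))\big\}=\sum_{k<n}(1-\eta)^k\Psi(h(w_k)).
$$
Take expectations, and sum over the starting points $x\in\C$ with the factors $e^{-2\kappa d(x_*,x)}$. By the Markov property, (\ref{meandrift}) and $\kappa n^2=o(\ve n)$, the left-hand side is at least $\delta\ve nZ_{L,\eta}/8$. On the right-hand side, use $h(w_k)\geq-d(x_*,x)-n$ and
$$
\Psi(t)\leq\min\big\{\kappa^{-1}e^{-\kappa(t-L)},\ \kappa^{-1}+|L-t|\big\}.\qed
$$

\noindent
{\bf Proof of Theorem \ref{ballistic}.}

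\step{1} Multiply the bound of Lemma \ref{lyapunov} by $e^{-\kappa L}$, keep the term $x=x_*$, and let $L\to-\infty$. We obtain
\begin{equation}\label{expo}
\sum_{k\geq0}(1-\eta)^k\,\ol{\mathbb{E}}^\ve\big[e^{-\kappa h(w_k)}\big]\leq C(\ve).
\end{equation}
If $\ell(\rho(q))>0$, we may let $\eta\to0$, which proves (3). If $\rho(q)=0$, take $\eta=\delta\ve\kappa$. Then (\ref{expo}) implies $\liminf_kh(w_k)/k\geq-2\delta\ve$ almost surely. Applying this to a basis of linear forms and to their negatives, we get (1) in this case.

From now on, let $\ell(\rho(q))>0$, and fix a small $\ve$. By (3), the events $\{x_*\in\C\}$ and $\{h(w_k)\to\infty\}$ coincide $\mathbb{P}^\ve_{x_*}$-almost surely. For $j\geq1$, let $T_j=\min\{k\,|\,h(w_k)>j\}$. The finite $T_j$ are distinct, $T_j>j$, and $h(w_{T_j})\leq j+1$.

We shall use that the environment at these times is tight on average. Apply (\ref{Lambda}) with the weight $W_L$ to the events $N_s$ associated with $\rr$. Lemma \ref{lyapunov}, with $\eta\to0$, gives for large $R$
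\begin{equation}\label{tight}
\sup_{L\geq1}\frac1L\sum_{j=1}^{L-1}\ol{\mathbb{P}}^\ve\big(\rr(w_{T_j})>R\big)\leq C(\ve)\sum_{s>R}\Lambda_\ve(s)e^{-cs}.
\end{equation}
By Proposition \ref{density}, the right-hand side tends to zero as $R\to\infty$.

\step{2} We prove a zero--one law. Let $\mathcal{E}\subset\{h(w_k)\to\infty\}$ be a measurable set of paths which is invariant under $\Gamma$ and under time shifts. We claim that
\begin{equation}\label{zeroone}
\mathbb{P}^\ve_z(\mathcal{E})>0\text{ for some }z\in V\quad\Longrightarrow\quad\ol{\mathbb{P}}^\ve(\mathcal{E})=1.
\end{equation}
Choose $l$ and $c_1>0$ such that the events
$$
I(z')=\big\{\omega\,\big|\,P^\ve_{z'}\big(\mathcal{E},\ h(w_k)\geq h(z')-l\text{ for all }k\big)\geq c_1\big\}\qquad(z'\in\Gamma z)
$$
have probability $c_2>0$. For each $x$, choose $z(x)\in\Gamma z$ at bounded distance from $x$ with $h(z(x))>h(x)+l+2r_*$. Put $I_j=\{T_j<\infty\}\cap I(z(w_{T_j}))$. The probability of a given path up to time $T_j$ and the corresponding event $I(z(w_{T_j}))$ involve disjoint sets of labels. Hence, under $\mathbb{P}^\ve_{x_*}$, the conditional probability of $I_j$ given this path is $c_2$.

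Let $\mathcal{B}=\{h(w_k)\to\infty\}\setminus\mathcal{E}$. Approximating $\mathcal{B}$ by events which involve finitely many steps, we see that
$$
\mathbb{P}^\ve_{x_*}(\mathcal{B}\cap I_j)\to c_2\,\mathbb{P}^\ve_{x_*}(\mathcal{B})\qquad(j\to\infty).
$$
On $\mathcal{B}\cap I_j$, both $w_{T_j}$ and $z(w_{T_j})$ belong to $\C$. If also $\rr(w_{T_j})\leq R$, they are joined by an open path of length at most $C(R)$, and so $P^\ve_{w_{T_j}}(\mathcal{E})\geq c(R)$. On the other hand, L\'evy's zero--one law gives $P^\ve_{w_k}(\mathcal{E})\to0$ on $\mathcal{B}$. Therefore
$$
\liminf_{j\to\infty}\mathbb{P}^\ve_{x_*}\big(x_*\in\C,\ \rr(w_{T_j})>R\big)\geq c_2\,\mathbb{P}^\ve_{x_*}(\mathcal{B})\qquad\text{for every }R.
$$
By (\ref{tight}), $\mathcal{B}$ is a null set. This proves (\ref{zeroone}).

\step{3} Let $\mathcal{E}$ be the event that $\xi_k/k$ converges to a vector $v$ with $\ell(v)>0$. We show that $\mathbb{P}^\ve_z(\mathcal{E})>0$ for some $z$. As in Zerner \cite{Zerner}, the starting point is that record times have positive density.

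Mark the times $T_j$. Under $\ol{\mathbb{P}}^\ve$, record at each time $k$ whether it is marked, together with the projection of $e_{k+1}$ to $E_0$. This is a sequence in a finite alphabet. Let $\nu$ be a weak limit point of the Ces\`aro averages of the laws of its shifts. Then $\nu$ is shift invariant. The number of marks up to time $n$ is at least $h(w_n)-1$. By Theorem \ref{response}, time $0$ is therefore marked with positive $\nu$-probability.

By Birkhoff's theorem, the velocity and the density of marks exist $\nu$-almost surely, and the density is almost surely positive when time $0$ is marked. From one mark to the $i$-th following mark, $h$ increases by at least $i-1$; this property passes to $\nu$. Hence $\mathcal{E}$ holds $\nu$-almost surely when time $0$ is marked.

By countable additivity and inner regularity, we can thus find a finite path $\mathfrak{w}$ in $X_0$, and a compact set $\mathcal{E}'\subset\mathcal{E}$ of infinite continuations of it, with the following two properties.
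\begin{itemize}
\item On every continuation in $\mathcal{E}'$, the function $h$ stays more than $2r_*$ above its value at the start of $\mathfrak{w}$.
\item With $\nu$-probability $c_3>0$, time $0$ is marked and the path is $\mathfrak{w}$ followed by an element of $\mathcal{E}'$.
\end{itemize}
Let $z\in V$ lie over the endpoint of $\mathfrak{w}$. Let $\mathcal{E}'_i$ be the set of paths whose first $i$ steps agree with those of an element of $\mathcal{E}'$. The independence used in Step 2 shows that, for each $j$,
$$
\mathbb{P}^\ve_{x_*}\big(T_j<\infty,\text{ and after $T_j$ the walk follows $\mathfrak{w}$ and then }\mathcal{E}'_i\big)\leq\mathbb{P}^\ve_z(\mathcal{E}'_i).
$$
Only indices $j<n$ can give marks before time $n$. Passing to the Ces\`aro limit, we get $\mathbb{P}^\ve_z(\mathcal{E}'_i)\geq c_3\bP(x_*\in\C)$. Since $\mathcal{E}'_i$ decreases to $\mathcal{E}'$, we conclude that $\mathbb{P}^\ve_z(\mathcal{E})>0$.

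Now apply (\ref{zeroone}) to $\mathcal{E}$, and to its subevents on which $v$ lies in a given ball. We find that $\xi_k/k$ converges $\ol{\mathbb{P}}^\ve$-almost surely to a deterministic $v_\ve\neq0$. By Theorem \ref{response} and bounded convergence, $v_\ve=\ve\rho(q)+o(\ve)$. This also proves (1) when $\rho(q)\neq0$.

\step{4} It remains to pass from $\g^{(1)}$ to $G$, which we identify with $\g$. The product $\tau_s(\tau_{1/s}g\cdot\tau_{1/s}g')$ is polynomial in $(s,g,g')$, and at $s=0$ it is the product of the limit group. For $v\in\g^{(1)}$, let $v_*$ be the corresponding left invariant vector field of the limit group. The points $y_k=\tau_{1/n}\Phi(w_k)$, $0\leq k\leq n$, stay in a fixed compact set \cite{Gui} and satisfy
$$
y_k-y_{k-1}=n^{-1}(\xi_k-\xi_{k-1})_*(y_{k-1})+O(n^{-2}).
$$
Since $\max_{k\leq n}\|\xi_k-kv_\ve\|=o(n)$, summation by parts gives $y_k=n^{-1}\sum_{i<k}(v_\ve)_*(y_i)+o(1)$ uniformly in $k$. Gronwall's lemma yields $y_{[nt]}\to\exp(tv_\ve)$ uniformly, which completes the proof of (2). \qed

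\section{Examples}

{\bf (1)} {\it Random forces on a percolation cluster.} Let $X=\mathbb{Z}^d$ with $d\geq2$, and let $\cc$ be Bernoulli bond percolation with $p_c<p<1$. Independently of $\cc$, give the vertices bounded i.i.d.\ forces $f(x)\in\mathbb{R}^d$ with mean $\ol f$, and let
$$
p_\ve(e)\ \propto\ \cc(e)\exp\big\{\ve f(x)\cdot(t(e)-x)\big\}\qquad(e\in E_x).
$$
This walk is in general not reversible. The form $\theta_\ell$ is harmonic and depends only on $\cc$. Hence (\ref{rho}) gives
$$
\rho(q)=\Sigma\ol f,\qquad\text{where}\quad\ell\cdot\Sigma\ell'=\La\theta_\ell,\theta_{\ell'}\Ra.
$$
The matrix $\Sigma$ is the covariance of the unperturbed walk, and is dual to the Albanese metric of the cluster. It is positive definite: the harmonic form in Step 2 of the proof of Lemma \ref{hodge} pairs with $dh_\ell$ to give a positive multiple of $h_\ell(\gamma x_*)$. Thus, however small $\ol f\neq0$ is compared with the fluctuations of $f$, the walk is ballistic for small $\ve$, with $v_\ve=\ve\Sigma\ol f+o(\ve)$. For constant $f$, the walk is reversible and the formula reduces to the Einstein relation.

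The harmonic realization in (\ref{rho}) cannot be replaced by the given one. Let $\ell$ be a coordinate. The form $\theta_\ell\neq0$ vanishes on dangling edges, whereas $dh_\ell(e)-\dv dh_\ell(o(e))$ does not. These two functions are therefore linearly independent, and both have mean zero under $p_0$ at each vertex. Consequently there is a bounded local $q$, with $\sum_{e\in E_x}p_0(e)q(e)=0$, such that
$$
\La q,dh_\ell\Ra<0<\La q,\theta_\ell\Ra.
$$
For $p_\ve=p_0(1+\ve q)$, the local drift in the direction $\ell$ has negative $Q$-mean, and yet the walk has positive speed in that direction.

\vspace{2mm}
\noindent
{\bf (2)} {\it The Heisenberg hexagonal lattice.} Let $X$ be the covering graph of \cite[Section 5]{IKN2}. Its quotient has two vertices, joined by three edges $e_1,e_2,e_3$ with a common origin. The cycles $e_1\ol e_2$ and $e_3\ol e_2$ are mapped to the basis vectors $X_1$ and $X_2$ of $\g^{(1)}$. Take positive periodic conductances, so that $Q$ gives mass $1/2$ to each vertex of the quotient.

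At each vertex over $o(e_1)$, add $\ve(a_1,a_2,a_3)$ to the probabilities of the lifts of $e_1,e_2,e_3$. At each vertex over $t(e_1)$, add $\ve(a_1',a_2',a_3')$ to those of the lifts of $\ol e_1,\ol e_2,\ol e_3$. Here $a$ and $a'$ are bounded random vectors with coordinate sum zero, sampled independently at each vertex. Since $\theta_\ell(e_1)-\theta_\ell(e_2)=\ell(X_1)$ and $\theta_\ell(e_3)-\theta_\ell(e_2)=\ell(X_2)$, we obtain
$$
\rho(q)=\tfrac12\,\bE[a_1-a_1']\,X_1+\tfrac12\,\bE[a_3-a_3']\,X_2.
$$
For deterministic $a'=-a$, this is the asymptotic direction computed in \cite{IKN2}. By Theorem \ref{ballistic}, the formula gives the velocity to first order for every such random perturbation with $\rho(q)\neq0$.

\begin{thebibliography}{99}
\bibitem{AP} P. Antal and A. Pisztora: {\it On the chemical distance for supercritical Bernoulli percolation}, Ann. Probab. {\bf 24} (1996), pp. 1036--1048.
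\bibitem{Austin} T. Austin: {\it Integrable measure equivalence for groups of polynomial growth}, Groups Geom. Dyn. {\bf 10} (2016), pp. 117--154.
\bibitem{BaBe} E. Babson and I. Benjamini: {\it Cut sets and normed cohomology with applications to percolation}, Proc. Amer. Math. Soc. {\bf 127} (1999), pp. 589--597.
\bibitem{Barlow} M.T. Barlow: {\it Random walks on supercritical percolation clusters}, Ann. Probab. {\bf 32} (2004), pp. 3024--3084.
\bibitem{BB} T. B\'enard and E. Breuillard: {\it The central limit theorem on nilpotent Lie groups}, {\tt arXiv:2302.06024}.
\bibitem{BT} B. Bercu and A. Touati: {\it Exponential inequalities for self-normalized martingales with applications}, Ann. Appl. Probab. {\bf 18} (2008), pp. 1848--1869.
\bibitem{BGP} N. Berger, N. Gantert and Y. Peres: {\it The speed of biased random walk on percolation clusters}, Probab. Theory Related Fields {\bf 126} (2003), pp. 221--242.
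\bibitem{BX} A. Bou-Rabee and R. Xu: {\it Quantitative Einstein relation for reversible diffusions in a random environment}, {\tt arXiv:2605.26082}.
\bibitem{CMT} D. Contreras, S. Martineau and V. Tassion: {\it Supercritical percolation on graphs of polynomial growth}, Duke Math. J. {\bf 173} (2024), {\tt arXiv:2107.06326}.
\bibitem{CSC} T. Coulhon and L. Saloff-Coste: {\it Vari\'et\'es riemanniennes isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana {\bf 11} (1995), pp. 687--726.
\bibitem{Fribergh} A. Fribergh: {\it The speed of a biased random walk on a percolation cluster at high density}, Ann. Probab. {\bf 38} (2010), pp. 1717--1782.
\bibitem{GGN} N. Gantert, X. Guo and J. Nagel: {\it Einstein relation and steady states for the random conductance model}, Ann. Probab. {\bf 45} (2017), pp. 2533--2567.
\bibitem{GMP} N. Gantert, P. Mathieu and A. Piatnitski: {\it Einstein relation for reversible diffusions in a random environment}, Comm. Pure Appl. Math. {\bf 65} (2012), pp. 187--228.
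\bibitem{GMM} N. Gantert, M. Meiners and S. M\"uller: {\it Einstein relation for random walk in a one-dimensional percolation model}, J. Stat. Phys. {\bf 176} (2019), pp. 737--772.
\bibitem{Gui} Y. Guivarc'h: {\it Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France {\bf 101} (1973), pp. 333--379.
\bibitem{Guo} X. Guo: {\it Einstein relation for random walks in random environment}, Ann. Probab. {\bf 44} (2016), pp. 324--359.
\bibitem{IKK} S. Ishiwata, H. Kawabi and M. Kotani: {\it Long time asymptotics of non-symmetric random walks on crystal lattices}, J. Funct. Anal. {\bf 272} (2017), pp. 1553--1624.
\bibitem{IKN1} S. Ishiwata, H. Kawabi and R. Namba: {\it Central limit theorems for non-symmetric random walks on nilpotent covering graphs: Part I}, Electron. J. Probab. {\bf 25} (2020), {\tt arXiv:1806.03804}.
\bibitem{IKN2} S. Ishiwata, H. Kawabi and R. Namba: {\it Central limit theorems for non-symmetric random walks on nilpotent covering graphs: Part II}, Potential Anal. {\bf 55} (2021), {\tt arXiv:1808.08856}.
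\bibitem{Kalikow} S.A. Kalikow: {\it Generalized random walk in a random environment}, Ann. Probab. {\bf 9} (1981), pp. 753--768.
\bibitem{KS00} M. Kotani and T. Sunada: {\it Albanese maps and off diagonal long time asymptotics for the heat kernel}, Comm. Math. Phys. {\bf 209} (2000), pp. 633--670.
\bibitem{KS06} M. Kotani and T. Sunada: {\it Large deviation and the tangent cone at infinity of a crystal lattice}, Math. Z. {\bf 254} (2006), pp. 837--870.
\bibitem{LR} J.L. Lebowitz and H. Rost: {\it The Einstein relation for the displacement of a test particle in a random environment}, Stochastic Process. Appl. {\bf 54} (1994), pp. 183--196.
\bibitem{LZ} T.J. Lyons and W. Zheng: {\it A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque {\bf 157--158} (1988), pp. 249--271.
\bibitem{MP} P. Mathieu and A. Piatnitski: {\it Steady states, fluctuation-dissipation theorems and homogenization for reversible diffusions in a random environment}, {\tt arXiv:1601.02944}.
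\bibitem{Sabot} C. Sabot: {\it Ballistic random walks in random environment at low disorder}, Ann. Probab. {\bf 32} (2004), pp. 2996--3023.
\bibitem{Sz01} A.-S. Sznitman: {\it On a class of transient random walks in random environment}, Ann. Probab. {\bf 29} (2001), pp. 724--765.
\bibitem{Sz03} A.-S. Sznitman: {\it On the anisotropic walk on the supercritical percolation cluster}, Comm. Math. Phys. {\bf 240} (2003), pp. 123--148.
\bibitem{Timar} \'A. Tim\'ar: {\it Cutsets in infinite graphs}, Combin. Probab. Comput. {\bf 16} (2007), pp. 159--166.
\bibitem{Zerner} M.P.W. Zerner: {\it A non-ballistic law of large numbers for random walks in i.i.d.\ random environment}, Electron. Comm. Probab. {\bf 7} (2002), pp. 191--197.
\end{thebibliography}
\end{document}
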